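\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcounter{listcount}
\newcommand{\savecount}{\setcounter{listcount}{\value{enumi}}}
\newcommand{\loadcount}{\setcounter{enumi}{\value{listcount}}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\bSigma}{\mathbf\Sigma}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\bDelta}{\mathbf\Delta}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\restriction}
\newcommand{\SB}{\mathrm{SB}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Hereditarily indecomposable subspaces]{The complexity of containing a hereditarily indecomposable subspace}
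\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Gowers's dichotomy, every infinite-dimensional Banach space contains an unconditional basic sequence or a hereditarily indecomposable subspace. The first alternative defines an analytic class of separable spaces. We prove that the second defines a complete $\bSigma^1_2$ class, so that unconditional saturation is a complete $\bPi^1_2$ property. We also show that containing a tight subspace and containing an arbitrarily distortable subspace are $\bSigma^1_2$-complete, and that subprojectivity and $\ell_p$-saturation are $\bPi^1_2$-complete. In particular, hereditarily indecomposable subspaces cannot be chosen by a Borel, or even a C-measurable, function.
\end{abstract}

\maketitle

Gowers's program classifies Banach spaces by the subspaces that they are forced to contain. Two of its basic results are the following (throughout, subspaces are closed and infinite-dimensional, and HI stands for hereditarily indecomposable).
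\begin{enumerate}
\item\label{I.G} Every Banach space contains an unconditional basic sequence or an HI subspace (\cite{Go}).
\item\label{I.FR} Every Banach space contains a minimal subspace or a tight subspace (\cite{FR}).
\savecount
\end{enumerate}
In each case a space of one kind has no subspace of the other kind. It is natural to ask how difficult it is to decide which kinds occur in a given space. In Bossard's standard Borel space $\SB$ of separable Banach spaces (\cite{Bo}), the following is known.
\begin{enumerate}
\loadcount
\item The class of spaces containing an unconditional basic sequence is $\bSigma^1_1$-complete (see \cite{Br}).
\item The class of HI spaces is $\bPi^1_1$-complete (\cite{AD}).
\savecount
\end{enumerate}
Hence the spaces that \emph{contain} an HI subspace form a $\bSigma^1_2$ set. Its complement is the class of unconditionally saturated spaces, studied by Dodos and Lopez-Abad in \cite{DL}. Braga (\cite{Br}) investigated the classes determined by \eqref{I.G} and \eqref{I.FR}. For containing an HI subspace and for containing a tight subspace he obtained lower bounds at the first projective level, and the exact complexity was left open. We determine it.

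\begin{theorem}\label{T1}
Each of the following subsets of $\SB$ is $\bSigma^1_2$-complete.
\begin{enumerate}
\loadcount
\item\label{T1.HI} The spaces that contain an HI subspace.
\item\label{T1.ind} The spaces that contain an indecomposable subspace.
\item\label{T1.tight} The spaces that contain a tight subspace.
\item\label{T1.dist} The spaces that contain an arbitrarily distortable subspace.
\savecount
\end{enumerate}
\end{theorem}

\begin{proof} See \S\ref{S.Sigma}. \end{proof}

\begin{theorem}\label{T2}
Each of the following subsets of $\SB$ is $\bPi^1_2$-complete.
\begin{enumerate}
\loadcount
\item\label{T2.US} The unconditionally saturated spaces.
\item\label{T2.min} The spaces saturated with minimal subspaces.
\item\label{T2.sub} The subprojective spaces.
\item\label{T2.lp} The $\ell_p$-saturated spaces, for any fixed $1\leq p<\infty$.
\savecount
\end{enumerate}
\end{theorem}

\begin{proof} See \S\ref{S.Pi}. \end{proof}

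The closest earlier work is that of Kurka (\cite{Ku}), who proved that the Schur property and the Dunford--Pettis property are $\bPi^1_2$-complete. He attaches Tsirelson-like spaces to the branches of a tree, and each of them is Schur or reflexive according to whether a certain compact family contains an infinite set. We use this general plan. Statement \eqref{T2.lp} is close to his theorem, and we claim no novelty for the case $p=1$. Tsirelson-like spaces have unconditional bases, however, and so they cannot produce HI subspaces.

Our main point is that the spaces on the branches need not be constructed from the parameter at all. We attach \emph{every} basis that satisfies a certain closed family of inequalities, and let the existential quantifier of the $\bSigma^1_2$ statement find a suitable one. The result is the following general theorem. For a tree $T$ on $2\times\omega$ and $x\in 2^\omega$ write
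\[
T_x=\{t\in\omega^{<\omega}: (x\rs |t|,t)\in T\}.
\]

\begin{theorem}\label{T3}
There is a Borel map $T\mapsto X_T$ from the trees on $2\times\omega$ to $\SB$ with the following properties.
\begin{enumerate}
\loadcount
\item\label{T3.good} If $T_x$ is ill-founded for every $x$, then $X_T$ has the Schur property and each of its subspaces contains a copy of $\ell_1$ complemented in~$X_T$.
\item\label{T3.bad} If $T_x$ is well-founded for some $x$, then there is $\xi<\omega_1$ such that, for every countable $\zeta\geq\xi$, every $\zeta$-asymptotic $\ell_1$ basic sequence has a subsequence whose closed span is isomorphic to a complemented subspace of $X_T$.
\savecount
\end{enumerate}
\end{theorem}

\begin{proof} See \S\ref{S.ProofT3}. \end{proof}

\section{Preliminaries}\label{S.Prelim}

Our reference for descriptive set theory is \cite{Ke}. Hardness and completeness are meant with respect to Borel reductions. Banach spaces are real.

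\subsection{Classes of spaces}\label{S.Classes}
A space is \emph{indecomposable} if it is not the topological direct sum of two subspaces, and it is \emph{HI} if all of its subspaces are indecomposable. It is \emph{minimal} if it embeds into each of its subspaces. It is \emph{saturated} with spaces of some kind if each of its subspaces contains one. It is \emph{subprojective} if each of its subspaces contains a subspace complemented in the whole space.

A space is \emph{arbitrarily distortable} if for every $\lambda$ it has an equivalent norm $|\cdot|$ such that every subspace contains unit vectors $u,v$ with $|u|>\lambda|v|$.

Tight bases were introduced in \cite{FR}. We use the equivalent definition from \cite{FG}: a basic sequence $(e_n)$ is \emph{tight} if for every infinite-dimensional space $Y$ the set
\[
\{A\subseteq\omega: Y\text{ embeds into }[e_n:n\in A]\}
\]
is meager. A space is tight if it has a tight basis.

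We shall need the following facts.
\begin{itemize}
\item An HI space contains no unconditional basic sequence and no minimal subspace (\cite{GM}), and it is arbitrarily distortable (\cite{TJ}).
\item A tight space contains no minimal subspace (\cite{FR}).
\item A space that contains $\ell_1$ is not arbitrarily distortable (\cite{Ja}).
\end{itemize}

\subsection{Coding}\label{S.Coding}
The space $\SB$ consists of the closed linear subspaces of $C(2^\omega)$, with the Effros Borel structure. Inclusion and infinite-dimensionality are Borel, while isomorphic embeddability and complementation are analytic (\cite{Bo}).

Suppose that a seminorm on $c_{00}$ depends on a parameter, and that its value at each vector is a Borel function of the parameter. Then an isometric copy of the associated Banach space can be chosen in $\SB$ as a Borel function of the parameter (\cite{CDDK}).

\begin{lemma}\label{L.Complete}
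The set of trees $T$ on $2\times\omega$ such that $T_x$ is well-founded for some $x\in2^\omega$ is $\bSigma^1_2$-hard.
\end{lemma}

\begin{proof}
This is standard. A $\bSigma^1_2$ set $B\subseteq 2^\omega$ is the projection of a $\bPi^1_1$ subset of $2^\omega\times2^\omega$. Hence there is a tree $R$ on $2\times2\times\omega$ such that $z\in B$ if and only if $R_{z,x}$ is well-founded for some $x$. The map $z\mapsto R_z$ is the required reduction.
\end{proof}

\subsection{Schreier families and asymptotic $\ell_1$ bases}\label{S.Schreier}
A family of finite sets of integers is \emph{hereditary} if it is closed under subsets. It is \emph{spreading} if it is closed under replacing $\{n_0<\dots<n_{k-1}\}$ by $\{m_0<\dots<m_{k-1}\}$ with $m_i\geq n_i$ for all $i$. It is \emph{compact} if it is closed in $2^\omega$. By $\cS_\zeta$, for $\zeta<\omega_1$, we denote the Schreier families of \cite{AA}.

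\begin{lemma}\label{L.Gasparis}
If $\cG$ is a compact hereditary family of Cantor--Bendixson rank less than $\omega^\zeta$, then there is an infinite set $L$ with $\cG\cap[L]^{<\omega}\subseteq\cS_\zeta$.
\end{lemma}

\begin{proof}
Gasparis's dichotomy for hereditary families (\cite{Ga}) gives an infinite $L$ such that $\cG\cap[L]^{<\omega}\subseteq\cS_\zeta$ or $\cS_\zeta\cap[L]^{<\omega}\subseteq\cG$. Since $\cS_\zeta$ is spreading, $\cS_\zeta\cap[L]^{<\omega}$ contains a homeomorphic copy of $\cS_\zeta$, whose rank is at least $\omega^\zeta$. This excludes the second alternative.
\end{proof}

A normalized basic sequence is \emph{$\zeta$-asymptotic $\ell_1$} if there is $\theta>0$ such that
\[
\Bigl\|\sum_{j<k}z_j\Bigr\|\geq\theta\sum_{j<k}\|z_j\|
\]
whenever $z_0,\dots,z_{k-1}$ are successive nonzero blocks of it and the set $\{\min\supp z_j:j<k\}$ belongs to $\cS_\zeta$. We use two known supplies of such sequences.

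\begin{thm}\label{T.Examples}
\mbox{}
\begin{enumerate}
\item[(a)] For every $1\leq\zeta<\omega_1$ there is a reflexive space with an unconditional $\zeta$-asymptotic $\ell_1$ basis \textup{(\cite{AA})}.
\item[(b)] For unboundedly many $\zeta<\omega_1$ there is an HI space with a $\zeta$-asymptotic $\ell_1$ basis \textup{(\cite[Chapter 13]{AT})}. \qed
\end{enumerate}
\end{thm}

The spaces in (a) are the Tsirelson spaces $T[\cS_\zeta,\frac12]$. Those in (b) are the higher-order versions, due to Argyros and Tolias, of the Argyros--Deliyanni space \cite{ADe}. Their norming sets are closed under an operation $(\cS_\zeta,1/m)$, and this gives the displayed inequality with $\theta=1/m$.

\subsection{Universal bases}\label{S.Universal}
By Pe\l czy\'nski's theorem (\cite{Pe}) there is a normalized basis such that every normalized basic sequence is equivalent to one of its subsequences. There is also a normalized unconditional basis with the same property for unconditional sequences. After renorming, we may take the first to be bimonotone and the second to be $1$-unconditional.

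\section{Trees of bases}\label{S.Trees}

Throughout this section $(u_n)_{n\in\omega}$ is a normalized bimonotone basis and $T$ is a tree on $2\times\omega$. For a finitely supported $z=\sum_n z(n)u_n$ and an interval $I$, let $Iz=\sum_{n\in I}z(n)u_n$. Placing bases along the branches of a tree is a familiar device; see \cite{Bo}, \cite{AD} and \cite{Ku}.

\subsection{The families $\cF_x$ and the set $\Sigma_T$}\label{S.Sigma_T}
For $x\in2^\omega$ let $\cF_x$ consist of $\emptyset$ and all sets $\{n_0<\dots<n_{k-1}\}$ for which some $t\in T_x$ of length $k$ satisfies $t(i)\leq n_i$ for all $i<k$.

\begin{lemma}\label{L.F}
The family $\cF_x$ is hereditary and spreading. If $T_x$ is well-founded, then $\cF_x$ is compact.
\end{lemma}

\begin{proof}
Spreading is clear. If $t$ witnesses that $F\in\cF_x$, then $t\rs l$ witnesses the same for every $l$-element subset of $F$. Thus $\cF_x$ is hereditary, and it can fail to be compact only if some infinite set $\{n_0<n_1<\dots\}$ has all of its initial segments in $\cF_x$. In that case the nodes $t\in T_x$ with $t(i)\leq n_i$ for all $i<|t|$ form an infinite, finitely branching tree. By K\"onig's lemma $T_x$ is ill-founded.
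\end{proof}

Let $\Sigma_T$ be the set of all pairs $(x,A)$, with $x\in2^\omega$ and $A\subseteq\omega$, such that either $A=\emptyset$ or
\begin{equation}\tag{$*$}\label{Eq.star}
\sum_{i<k}\bigl\|[n_i,n_{i+1})z\bigr\|\leq(1+\min A)\,\|z\|
\end{equation}
for every $\{n_0<\dots<n_{k-1}\}\in\cF_x$ and every $z$ with finite support included in $A$. Here $n_k=\infty$.

\begin{lemma}\label{L.Closed}
The set $\Sigma_T$ is compact. For $A\subseteq[0,n]$, whether $(x,A)\in\Sigma_T$ depends only on $A$, on $x\rs(n+1)$, and on the finitely many nodes of $T$ that have length at most $n+1$ and entries at most $\max(n,1)$.
\end{lemma}

\begin{proof}
If $\supp z\subseteq[0,n]$, then intersecting a set in $\cF_x$ with $[0,n]$ does not change the left-hand side of \eqref{Eq.star}. This gives the second statement. Also, $(x,A)\in\Sigma_T$ if and only if $(x,A\cap[0,n])\in\Sigma_T$ for all $n$, so $\Sigma_T$ is an intersection of clopen sets.
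\end{proof}

\subsection{The space $X_T$}\label{S.XT}
We regard a pair $\sigma=(x,A)$ as a branch of the tree $\cT$ of all nonempty finite sequences from $2\times2$. Its node on \emph{level} $n$ is $\sigma\rs(n+1)$. Let $e_t$, for $t\in\cT$, be the unit vectors of $c_{00}(\cT)$. If $\sigma=(x,A)\in\Sigma_T$ and $z$ has finite support included in $A$, put
\[
z^\sigma=\sum_{n\in A}z(n)\,e_{\sigma\rs(n+1)}.
\]
Let $W_\sigma$ be the set of all such $z^\sigma$ with $\|z\|\leq1$, and let $W=\bigcup_{\sigma\in\Sigma_T}W_\sigma$.

On the linear span of $W$ consider the Minkowski functional of $\conv W$. It dominates the supremum norm, and hence it is a norm. The completion is denoted $X_T$. It is infinite-dimensional, since $(x,\{n\})\in\Sigma_T$ for all $x$ and $n$.

Call a set $S\subseteq\cT$ \emph{convex} if it meets every branch of $\cT$ in an interval, and let $P_S$ be the coordinate projection onto $S$.

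\begin{lemma}\label{L.Basic}
\mbox{}
\begin{enumerate}
\item[(a)] If $S$ is convex, then $P_SW\subseteq W$ and $\|P_S\|\leq1$. In particular the levels form a finite-dimensional decomposition of $X_T$.
\item[(b)] If $\sigma=(x,A)\in\Sigma_T$, then $[u_n:n\in A]$ is isometric to a $1$-complemented subspace of $X_T$, via $z\mapsto z^\sigma$.
\item[(c)] The map $T\mapsto X_T$ can be realized as a Borel map into $\SB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds because $(u_n)$ is bimonotone.

(b) The set of nodes of $\sigma$ is convex. Any other branch meets it in an initial segment, on which the two branches agree in both coordinates. Therefore $P_\sigma W\subseteq W_\sigma$. Since $W_\sigma$ is a convex set of vectors, $P_\sigma(\conv W)=W_\sigma$, and (b) follows.

(c) Extend the norm to a seminorm on $c_{00}(\cT)$ by ignoring the coordinates that do not occur in $W$. By (a), its value at a vector supported on levels $\leq n$ is determined by the part of $W$ supported on these levels. By Lemma~\ref{L.Closed} this value is a locally constant function of $T$. Now apply \S\ref{S.Coding}.
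\end{proof}

\subsection{The ill-founded case}\label{S.Ill}
A sequence $(v_j)$ of finitely supported vectors in $X_T$ is a \emph{level block sequence} if there are $n_0<n_1<\dots$ such that $v_j$ is supported on the levels in $[n_j,n_{j+1})$.

The constant in \eqref{Eq.star} and the branches of $T_x$ need not be bounded over $\Sigma_T$. The next lemma says that they are bounded off a set of small measure. For $y\in\omega^\omega$ and $C\in\omega$, let $K(y,C)$ be the set of all $(x,A)\in\Sigma_T$ such that either $A=\emptyset$, or else $\min A\leq C$ and $T_x$ has a branch pointwise below $y$.

\begin{lemma}\label{L.Uniform}
Each $K(y,C)$ is closed. If every $T_x$ is ill-founded and $\mu$ is a finite Borel measure on $\Sigma_T$, then for every $\e>0$ there are $y$ and $C$ with $\mu(\Sigma_T\setminus K(y,C))<\e$.
\end{lemma}

\begin{proof}
Closedness follows from K\"onig's lemma. By the Jankov--von Neumann theorem (\cite[18.1]{Ke}) there is a $\mu$-measurable function that assigns to each $(x,A)$ a branch $b_x$ of $T_x$. Choose $y(i)$ so that $b_x(i)>y(i)$ holds on a set of measure less than $2^{-i-2}\e$. Choose $C$ so that the set of pairs with $A\neq\emptyset$ and $\min A>C$ has measure less than $\e/2$.
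\end{proof}

\begin{prop}\label{P.Ill}
Suppose that every $T_x$ is ill-founded. Then every normalized level block sequence in $X_T$ has a subsequence that is equivalent to the unit vector basis of $\ell_1$ and spans a complemented subspace.
\end{prop}

\begin{proof}
We shall find a subsequence, still denoted $(v_j)$, a number $c>0$, and functionals $f_j$ such that
\begin{equation}\tag{$\dagger$}\label{Eq.dagger}
f_j(v_j)\geq c,\qquad f_j(v_l)=0\text{ for }l\neq j,\qquad \sup_{w\in W}\sum_j|f_j(w)|<\infty.
\end{equation}
This suffices. The last condition says that $v\mapsto(f_j(v))_j$ is a bounded operator from $X_T$ into $\ell_1$. Hence $(v_j)$ is equivalent to the basis of $\ell_1$, and $v\mapsto\sum_jf_j(v)v_j/f_j(v_j)$ is a projection onto its closed span.

Write each vector of the given sequence as a finite sum
\[
v_j=\sum_r\lambda_{j,r}w_{j,r},\qquad \lambda_{j,r}\geq0,\quad\sum_r\lambda_{j,r}\leq2,\quad w_{j,r}\in W_{\sigma_{j,r}},
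\]
and let $\mu_j=\sum_r\lambda_{j,r}\delta_{\sigma_{j,r}}$. As $\Sigma_T$ is compact, we may assume that the measures $\mu_j$ converge weak$^*$ to a measure $\mu$. Let $S(y,C)$ be the set of nodes that lie on some member of $K(y,C)$. It is closed downwards, and therefore convex.

\smallskip
\emph{Case 1: $\limsup_j\|P_Sv_j\|>0$ for some $S=S(y,C)$.}
Pass to a subsequence such that $\|P_Sv_j\|\geq c>0$, and such that $v_j$ is supported on the levels in $[n_j,n_{j+1})$ with $n_j\geq y(j)$. The part of $S$ on these levels is convex. Hence there is a functional $f_j$ of norm at most one, supported on this part, with $f_j(v_j)\geq c$.

Fix $w\in W$ with $P_Sw\neq0$. The highest node in the support of $P_Sw$ lies on some $\tau=(x,A)\in K(y,C)$. Thus $P_Sw=z^\tau$ with $\|z\|\leq1$ and $A\neq\emptyset$. It follows that $\min A\leq C$ and that $T_x$ has a branch below $y$. The latter implies $\{n_0,\dots,n_{k-1}\}\in\cF_x$ for all $k$. Taking $k$ large in \eqref{Eq.star}, we obtain
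\[
\sum_j|f_j(w)|=\sum_j|f_j(z^\tau)|\leq\sum_j\bigl\|[n_j,n_{j+1})z\bigr\|\leq1+C.
\]
This proves \eqref{Eq.dagger}.

\smallskip
\emph{Case 2: $\lim_j\|P_Sv_j\|=0$ for every $S=S(y,C)$.}
Let $\e_k=2^{-k-4}$. By Lemma~\ref{L.Uniform} choose sets $K_k=K(y_k,C_k)$ with $\mu(\Sigma_T\setminus K_k)<\e_k$, and let $S_k=S(y_k,C_k)$. We recursively choose $j_0<j_1<\dots$. Once $j_k$ is chosen, let
\[
D_k=\supp(v_{j_k})\setminus S_k,
\]
and let $O_k$ be the set of members of $\Sigma_T$ that pass through a node of $D_k$. This set is clopen in $\Sigma_T$ and disjoint from $K_k$. Therefore $\lim_j\mu_j(O_k)=\mu(O_k)<\e_k$. So at each step we can take $j_k$ large enough that
\[
\|P_{S_k}v_{j_k}\|<\tfrac14\qquad\text{and}\qquad\mu_{j_k}(O_l)<\e_l\text{ for all }l<k.
\]

Consider the nodes on the levels allotted to $v_{j_k}$ that extend, or equal, a node of $D_k$. Let $Q_k$ consist of those that also extend a node of $\bigcup_{l<k}D_l$, and let $R_k$ consist of the rest. The sets $D_l$, for $l<k$, lie on lower levels, and so both $Q_k$ and $R_k$ are convex. Since $S_k$ is closed downwards,
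\[
v_{j_k}=P_{S_k}v_{j_k}+P_{Q_k}v_{j_k}+P_{R_k}v_{j_k}.
\]
The vector $P_{Q_k}w_{j_k,r}$ has norm at most one, and it vanishes unless $\sigma_{j_k,r}\in\bigcup_{l<k}O_l$. Hence
\[
\|P_{Q_k}v_{j_k}\|\leq\sum_{l<k}\mu_{j_k}(O_l)<\tfrac18,
\]
and $\|P_{R_k}v_{j_k}\|\geq\frac12$. Choose a functional $f_k$ of norm at most one, supported on $R_k$, with $f_k(v_{j_k})\geq\frac12$.

If $l<k$, then no node of $R_k$ extends a node of $R_l$, because every node of $R_l$ extends a node of $D_l$. Thus a branch meets at most one of the sets $R_k$, and $\sum_k|f_k(w)|\leq1$ for all $w\in W$. This proves \eqref{Eq.dagger} for the subsequence $(v_{j_k})$.
\end{proof}

\subsection{The well-founded case}\label{S.Well}

\begin{prop}\label{P.Well}
Suppose that $T_x$ is well-founded, and let $\xi<\omega_1$ be such that $\cF_x$ has Cantor--Bendixson rank less than $\omega^\xi$. Suppose that $\zeta\geq\xi$ and that $(y_i)$ is a $\zeta$-asymptotic $\ell_1$ sequence equivalent to a subsequence of $(u_n)$. Then there is an infinite $A$ such that $(x,A)\in\Sigma_T$ and $(u_n)_{n\in A}$ is equivalent to a subsequence of $(y_i)$.
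\end{prop}

\begin{proof}
Let $(y_i)$ be equivalent to $(u_{a_i})$, with $a_i$ increasing. The family
\[
\cG=\{F:\{a_i:i\in F\}\in\cF_x\}
\]
is hereditary and homeomorphic to a closed subset of $\cF_x$. By Lemma~\ref{L.Gasparis} there is an infinite $L$ with $\cG\cap[L]^{<\omega}\subseteq\cS_\zeta$. Let $A'=\{a_i:i\in L\}$.

Fix $\{n_0<\dots<n_{k-1}\}\in\cF_x$ and a vector $z$ with finite support included in $A'$. Since $\cF_x$ is hereditary and spreading, the minima of the supports of the nonzero vectors among $[n_i,n_{i+1})z$ form a set in $\cF_x$. The corresponding indices therefore form a set in $\cG\cap[L]^{<\omega}\subseteq\cS_\zeta$. As $(y_i)$ is $\zeta$-asymptotic $\ell_1$ and equivalent to $(u_{a_i})$, we get
\[
\sum_{i<k}\bigl\|[n_i,n_{i+1})z\bigr\|\leq C\,\bigl\|[n_0,\infty)z\bigr\|\leq C\|z\|
\]
for a constant $C$ that depends neither on $z$ nor on the $n_i$. The set $A=\{n\in A':n\geq C\}$ is as required.
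\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{S.ProofT3}
Take $(u_n)$ to be the universal bimonotone basis of \S\ref{S.Universal}. The map $T\mapsto X_T$ is Borel by Lemma~\ref{L.Basic}(c).

\eqref{T3.good} Every subspace of $X_T$ contains a normalized sequence $(y_j)$ that tends to zero coordinatewise, and every normalized weakly null sequence is of this kind. After passing to a subsequence, there is a normalized level block sequence $(v_j)$ with $\|y_j-v_j\|\to0$. By Proposition~\ref{P.Ill} and the principle of small perturbations, a subsequence of $(y_j)$ is equivalent to the basis of $\ell_1$ and spans a complemented subspace. In particular $(y_j)$ is not weakly null.

\eqref{T3.bad} The family $\cF_x$ is countable and compact by Lemma~\ref{L.F}, so its rank is countable. By the universality of $(u_n)$, Proposition~\ref{P.Well} applies to every $\zeta$-asymptotic $\ell_1$ sequence with $\zeta\geq\xi$. Lemma~\ref{L.Basic}(b) completes the proof. \qed

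\section{Complexity of classes of spaces}\label{S.Complexity}

Every subsequence of a basis of an HI space spans an HI space. Theorem~\ref{T3} and Theorem~\ref{T.Examples}(b) therefore give the following.

\begin{coro}\label{C.Dichotomy}
If some $T_x$ is well-founded, then $X_T$ has a complemented HI subspace. Otherwise every subspace of $X_T$ contains a copy of $\ell_1$ complemented in $X_T$. \qed
\end{coro}

\subsection{$\bSigma^1_2$-completeness}\label{S.Sigma}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first check the upper bounds. Decomposability is an analytic property. Hence being indecomposable and being HI are $\bPi^1_1$.

The relation `$Y$ embeds into $[e_n:n\in A]$' is analytic in $(e_n)$, $Y$ and $A$. Analytic sets are closed under the quantifier `for nonmeager many $A$' (\cite[29.22]{Ke}), so the tight basic sequences form a $\bPi^1_1$ set.

The statement that a given sequence of equivalent norms witnesses arbitrary distortability is $\bPi^1_1$, because the two unit vectors can be sought in a countable dense subset of the sphere of the subspace.

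Adding an existential quantifier over subspaces, basic sequences and sequences of norms shows that all four classes are $\bSigma^1_2$.

For hardness, by Lemma~\ref{L.Complete} it suffices to show that $X_T$ belongs to each of the classes if some $T_x$ is well-founded, and to none of them otherwise.

In the first case $X_T$ has an HI subspace $Y$. This subspace is indecomposable and arbitrarily distortable. It has no minimal subspace, so by \eqref{I.FR} it has a tight one.

In the second case let $Y$ be any subspace of $X_T$. It contains a complemented copy of $\ell_1$, and since $\ell_1\cong\ell_1\oplus\ell_1$ it is decomposable. It is not tight, because $\ell_1$ is minimal. It is not arbitrarily distortable, because it contains $\ell_1$.
\end{proof}

\subsection{$\bPi^1_2$-completeness}\label{S.Pi}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{I.G} and \eqref{I.FR}, the classes in \eqref{T2.US} and \eqref{T2.min} are the complements of those in \eqref{T1.HI} and \eqref{T1.tight}, respectively. The classes in \eqref{T2.sub} and \eqref{T2.lp} are $\bPi^1_2$, since complementation and embeddability are analytic.

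\eqref{T2.sub} If every $T_x$ is ill-founded, then $X_T$ is subprojective by Corollary~\ref{C.Dichotomy}. Otherwise $X_T$ has an HI subspace $Y$. Let $Y_0$ be a subspace of $Y$ of infinite codimension in $Y$. A subspace of $Y_0$ complemented in $X_T$ would decompose $Y$, so $X_T$ is not subprojective.

\eqref{T2.lp} Carry out the construction of \S\ref{S.Trees} with the universal $1$-unconditional basis. The set $W$ is then solid, so the unit vectors form a $1$-unconditional basis of $X_T$. Let $X_T^{(p)}$ be its $p$-convexification, with the norm $\bigl\||v|^p\bigr\|^{1/p}$. It depends on $T$ in a Borel way by \S\ref{S.Coding}. For disjointly supported vectors $v_j$,
\[
\Bigl\|\sum_j\alpha_jv_j\Bigr\|_{X_T^{(p)}}^p=\Bigl\|\sum_j|\alpha_j|^p|v_j|^p\Bigr\|_{X_T}.
\]
Hence $(v_j)$ is equivalent to the basis of $\ell_p$ in $X_T^{(p)}$ if and only if $(|v_j|^p)$ is equivalent to the basis of $\ell_1$ in $X_T$.

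If every $T_x$ is ill-founded, then by Proposition~\ref{P.Ill} every normalized level block sequence in $X_T^{(p)}$ has a subsequence equivalent to the basis of $\ell_p$. As in \S\ref{S.ProofT3}, it follows that $X_T^{(p)}$ is $\ell_p$-saturated.

If some $T_x$ is well-founded, then Proposition~\ref{P.Well} and Theorem~\ref{T.Examples}(a) give an infinite set of unit vectors that spans a reflexive subspace of $X_T$. Suppose that the span of the same vectors in $X_T^{(p)}$ contained $\ell_p$. It would then contain a block sequence equivalent to the basis of $\ell_p$, and the reflexive space would contain $\ell_1$. Thus $X_T^{(p)}$ is not $\ell_p$-saturated.
\end{proof}

\subsection{Choosing a subspace}\label{S.Selection}
By the Jankov--von Neumann theorem, an unconditional basic sequence can be chosen measurably, with respect to the $\sigma$-algebra generated by the analytic sets, in every space that has one. The other alternative in \eqref{I.G} behaves differently. Recall that the \emph{C-sets} form the least $\sigma$-algebra that contains the Borel sets and is closed under the Souslin operation.

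\begin{coro}
There is no C-measurable $f\colon\SB\to\SB$ such that $f(X)$ is an HI subspace of $X$ whenever $X$ has one. The same holds for tight subspaces, for functions that choose a tight basic sequence.
\end{coro}

\begin{proof}
Given such an $f$, the class in \eqref{T1.HI} would be
\[
\{X: f(X)\subseteq X\text{ and }f(X)\text{ is HI}\}.
\]
This is the preimage of a $\bPi^1_1$ set under a C-measurable map, and hence a C-set. Every C-set is $\bDelta^1_2$, which contradicts Theorem~\ref{T1}. The tight case is identical.
\end{proof}

\section{Concluding remarks}\label{S.CR}

Of the four kinds of subspaces in \eqref{I.G} and \eqref{I.FR}, one remains. Theorem~\ref{T3} says nothing about it, since $X_T$ contains $\ell_1$ in the ill-founded case.

\begin{question}
What is the exact complexity of the class of spaces that contain a minimal subspace?
\end{question}

The proof of Proposition~\ref{P.Ill} depends on the unit ball of $X_T$ being a convex hull, and it does not dualize. We have therefore not treated $c_0$.

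\begin{question}
Is the class of $Z$-saturated spaces $\bPi^1_2$-complete for $Z=c_0$? Is this so for every minimal space $Z$?
\end{question}

Finally, the spaces $X_T$ used for \eqref{T1.HI} are not reflexive in the ill-founded case.

\begin{question}
Is the class of reflexive spaces that contain an HI subspace $\bSigma^1_2$-complete?
\end{question}

\end{document}
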